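\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Conv}{\operatorname{Conv}}

\title{An upper bound theorem for Coxeter matroid subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define a beta invariant for Coxeter matroids in a Weyl group. We show that a base polytope has at most beta times as many faces of each dimension as a cube. The invariant is additive over subdivisions, so this bounds the faces of every Coxeter matroid subdivision of a permutohedron. In type $A$, one cubical subdivision simultaneously maximizes the number of interior walls and every flag number that involves the maximal cells. We also show that the $K$-theory of the flag variety does not detect the weights used in the proof, and we prove Brion's positivity for the $K$-classes of complete flag matroids whose first constituent is uniform.
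\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi=(V,R)$ be a reduced crystallographic root system of rank $n$, with Weyl group $W$, positive roots $R^+$, and root lattice $Q$. Let $\varpi_1,\dots,\varpi_n$ be the fundamental weights and $\rho$ their sum. For $M\subseteq W$ and $\lambda\in V$, put
\[
P_M(\lambda):=\Conv(v\lambda\mid v\in M)\qquad\text{and}\qquad P_M:=P_M(\rho).
\]

\begin{definition}
A nonempty subset $M\subseteq W$ is a \textbf{$W$-matroid} if every edge of its \textbf{base polytope} $P_M$ is parallel to a root. A \textbf{subdivision} of $P_M$ is a polytopal complex with support $P_M$ whose faces are base polytopes of $W$-matroids. Its maximal faces are called \textbf{cells}.
\end{definition}

By \cite[Theorem 6.3.1]{BGW03}, $W$-matroids are the Coxeter matroids for the trivial parabolic subgroup. They include all Bruhat intervals \cite{TW15,CDM20}. In type $A$ they are the complete flag matroids, and the regular subdivisions of the permutohedron $P_W$ are dual to complete flags of tropical linear spaces \cite{BEZ21,JLLO23}.

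A principal use of valuations is to limit how complicated a subdivision can be. For ordinary matroids the model result is Speyer's $f$-vector conjecture \cite{Spe08}, a sharp bound on the interior faces of a matroid subdivision of a hypersimplex. Speyer approached it with a valuative invariant from the $K$-theory of the Grassmannian \cite{Spe09}, and it is now a theorem \cite{FSS24,BF24,EFL25}.

Less is known for Coxeter matroids. Eur, Sanchez, and Supina found all of their valuative invariants \cite{ESS21}, but that description does not say which inequalities the invariants satisfy. Dinu, Eur, and Seynnaeve asked for an analogue of Speyer's invariant that bounds the interior faces of flag matroid subdivisions \cite[Question 7.5]{DES21}. Many subdivisions of permutohedra have since been studied \cite{BEW24,KSS26}, and already for $S_4$ the finest ones do not all have the same $f$-vector \cite{BEW24}. We prove bounds that hold for all subdivisions, regular or not, in every dimension and for every Weyl group.

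\subsection{Main results}

Let $M$ be a $W$-matroid, and let $V_M$ be the linear subspace parallel to $P_M$, of dimension $d=\dim M$. The subspace $U_M:=v^{-1}V_M$ is the same for all $v\in M$ and is spanned by roots (\S\ref{sec:fold}). Let $\omega_1,\dots,\omega_d\in U_M$ be the fundamental weights of the root system $R\cap U_M$ with positive roots $R^+\cap U_M$.

\begin{definition}
The \textbf{beta invariant} of $M$ is the mixed volume
\[
\beta(M):=\MV\bigl(P_M(\omega_1),\dots,P_M(\omega_d)\bigr),
\]
that is, the coefficient of $t_1\cdots t_d$ in $\Vol\bigl(\sum_j t_jP_M(\omega_j)\bigr)$. Here volume in $V_M$ is normalized so that $Q\cap V_M$ has covolume one. If $d=0$, we set $\beta(M)=1$.
\end{definition}

We call $G\subseteq M$ a \textbf{face} of $M$ if $P_G$ is a nonempty face of $P_M$. A face is again a $W$-matroid. Our first theorem compares the faces of $M$, weighted by their beta invariants, with those of the $d$-cube $\square^d$.

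\begin{maintheorem}\label{thm:A}
For a $W$-matroid $M$ of dimension $d$, the number $\beta(M)$ is a positive integer, and
\[
\sum_{\substack{G\textnormal{ a face of }M\\ \dim G=j}}\beta(G)\ \le\ 2^{d-j}\binom dj\,\beta(M)\qquad\text{for all } 0\le j\le d.
\]
\end{maintheorem}

We prove Theorem \ref{thm:A} by viewing $M$ as a way of folding $V$ along reflecting hyperplanes. The folding preserves lengths, which has two consequences. The facets that miss a given vertex have total weight at most $d\,\beta(M)$ (Proposition \ref{prop:pull}), and every vertex has a partner with which it shares no facet (Proposition \ref{prop:antipode}).

\medskip
We next consider subdivisions. For a polytope or polytopal complex $\mathcal S$ and a set $S$ of integers, the \textbf{flag number} $f_S(\mathcal S)$ counts the chains of faces whose set of dimensions is $S$. A polytope counts as a face of itself. Let $\kappa$ be the determinant of the Cartan matrix of $\Phi$, and let $\kappa_i$ be the minor obtained by deleting its $i$th row and column.

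\begin{maintheorem}\label{thm:B}
Let $\mathcal S$ be a subdivision of the permutohedron $P_W$, and let $N_c$ be its number of interior faces of codimension $c$.
\begin{enumerate}
\item For every $S\subseteq\{0,\dots,n\}$ containing $n$, we have
\[
f_S(\mathcal S)\le \frac{|W|}{\kappa}\,f_S(\square^n).
\]
\item We have
\[
N_1\le |W|\Bigl(\frac n\kappa-\frac12\sum_{i=1}^n\frac1{\kappa_i}\Bigr),
\qquad\text{and}\qquad
N_c\le\frac{2^c}{c+1}\binom nc\frac{|W|}\kappa\quad\text{for }0\le c\le n.
\]
\item In type $A_n$, the bounds in \textup{(1)} and the first bound in \textup{(2)} read
\[
f_S(\mathcal S)\le n!\,f_S(\square^n)\qquad\text{and}\qquad N_1\le n!\Bigl(n-\sum_{k=1}^n\frac1k\Bigr),
\]
and a single subdivision attains all of them. In types $B_n$ and $C_n$, a single subdivision attains all the bounds in \textup{(1)} up to a factor of at most $\sqrt n$.
\end{enumerate}
\end{maintheorem}

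In particular, the cells of a subdivision of the permutohedron of $S_{n+1}$ have, taken together, at most as many faces of each dimension as $n!$ cubes. The extremal subdivision is that of Harada, Horiguchi, Masuda, and Park \cite{HHMP19}. Theorem \ref{thm:B} falls short of the exact analogue of Speyer's conjecture. For $c\ge2$, the sharp bound in (1) counts a face of codimension $c$ once for each cell that contains it, and we do not determine the maximum of $N_c$ itself (Remark \ref{rem:open}).

\medskip
The other half of Speyer's program is positivity in $K$-theory. An $S_m$-matroid $M$ has a class $y(M)$ in the $K$-ring of the complete flag variety $Fl_m$ \cite{CDMS22}. When $M$ is realizable over $\mathbb C$, this is the class of a torus orbit closure, and its Schubert coefficients alternate in sign by a theorem of Brion \cite{Bri02}. Berget and Fink conjectured such signs for all ordinary matroids \cite[\S9]{BF22}. The top-dimensional coefficients were treated by Larson and Stapledon for matroids \cite{LS26} and by Li for flag matroids \cite{Li26}. From Li's theorem we deduce the signs in all dimensions for the following family.

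\begin{maintheorem}\label{thm:C}
Let $M$ be an $S_m$-matroid with $\{v(1)\mid v\in M\}=\{1,\dots,m\}$. Write $y(M)=\sum_u c_u[\OO_{X_u}]$, where $X_u$ is the Schubert variety of dimension $\ell(u)$. Then $(-1)^{m-1-\ell(u)}c_u\ge0$ for all $u\in S_m$.
\end{maintheorem}

The hypothesis holds for the flag of truncations and elongations of any loopless matroid, realizable or not. We do not prove the conjecture of Berget and Fink itself.

\subsection{Relation to the work of Speyer}

Speyer bounds the number of cells of a matroid subdivision by noting that Crapo's beta invariant is additive over the cells and positive on each \cite{Spe08}. The case $S=\{n\}$ of Theorem \ref{thm:B} follows that pattern. The treatment of smaller faces differs in two ways.
\begin{itemize}
\item \emph{Weights.} For an ordinary matroid, the weight of a face can be read linearly from its $K$-class \cite{Spe09}. For $S_4$-matroids, a linear relation among $K$-classes rules this out (Example \ref{ex:K}). We instead measure each face with its own root system.
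\item \emph{Positivity.} The inequalities in \cite{Spe09,BF24,EFL25} come from vanishing theorems or from the Cohen--Macaulay property. Theorems \ref{thm:A} and \ref{thm:B} rest on the nonnegativity of mixed volumes and the contraction mapping principle.
\end{itemize}

\section{The beta invariant of a Coxeter matroid}

In \S\ref{sec:fold} we attach a folding to a $W$-matroid. In \S\ref{sec:pull} we bound the facets that miss a vertex, and in \S\ref{sec:anti} we prove Theorem \ref{thm:A}. Throughout, $\langle\cdot,\cdot\rangle$ is a $W$-invariant inner product on $V$, and $\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$.

\subsection{Foldings}\label{sec:fold}

Let $M$ be a $W$-matroid. Suppose that $v\rho$ and $v'\rho$ span an edge of $P_M$ parallel to the root $\alpha$. The two points have the same length, so $s_\alpha$ exchanges them. Since $\rho$ has trivial stabilizer, $v'=s_\alpha v$. The reflection $s_\alpha$ preserves $V_M$, and the graph of $P_M$ is connected. Hence $U_M=v^{-1}V_M$ does not depend on $v\in M$, and it is spanned by roots because $V_M$ is.

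\begin{notation}
For a $W$-matroid $M$ of dimension $d$, we write
\begin{itemize}
\item $\sigma_v\subseteq V$ for the outer normal cone of $P_M$ at $v\rho$, where $v\in M$, and
\item $\gamma_1,\dots,\gamma_d$ for the simple roots of $R\cap U_M$, so that $\langle\omega_i,\gamma_j^\vee\rangle=\delta_{ij}$.
\end{itemize}
We call $\lambda\in V$ \textbf{$M$-dominant} if $\langle\lambda,\gamma_j\rangle\ge0$ for all $j$, and \textbf{strictly $M$-dominant} if all these inequalities are strict.
\end{notation}

The next lemma is a piecewise linear form of the familiar retraction of $W$ onto a Coxeter matroid; compare \cite{BGW03,LMP22}.

\begin{lemma}\label{lem:fold}
There is a continuous map $\phi_M\colon V\to V$ with $\phi_M(x)=v^{-1}x$ for all $v\in M$ and $x\in\sigma_v$. It has the following properties.
\begin{enumerate}
\item It preserves lengths, is $1$-Lipschitz, and maps $V_M$ into $U_M$. For $u\in M$, we have $\phi_M(x)=u^{-1}x$ if and only if $x\in\sigma_u$.
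\item If $\lambda$ is $M$-dominant, then the support function of $P_M(\lambda)$ is $x\mapsto\langle\lambda,\phi_M(x)\rangle$. Hence $P_M(\lambda+\mu)=P_M(\lambda)+P_M(\mu)$ for $M$-dominant $\lambda$ and $\mu$.
\item If $\lambda$ is $M$-dominant, then the normal fan of $P_M(\lambda)$ coarsens that of $P_M$, and the two fans are equal if $\lambda$ is strictly $M$-dominant. If $P_G$ is the face of $P_M$ on which $x$ is maximized, then $P_G(\lambda)$ is the face of $P_M(\lambda)$ on which $x$ is maximized.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\sigma_v\cap\sigma_{v'}$. Then $v\rho$ and $v'\rho$ are joined by a path of edges orthogonal to $x$. So $v'v^{-1}$ is a product of reflections fixing $x$, and $v^{-1}x=v'^{-1}x$. Thus $\phi_M$ is well defined and continuous. It is orthogonal on each of finitely many cones, so it preserves lengths and is $1$-Lipschitz. The support function of $P_M$ is $\langle\rho,\phi_M(x)\rangle$. If $\phi_M(x)=u^{-1}x$, this equals $\langle u\rho,x\rangle$, and so $x\in\sigma_u$. This proves (1).

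Consider adjacent cones $\sigma_v$ and $\sigma_{s_\alpha v}$, with the sign of $\alpha$ chosen to be nonnegative on $\sigma_v$. For every $\lambda$ we have
\begin{equation}\label{eq:edge}
v\lambda-s_\alpha v\lambda=\langle\lambda,v^{-1}\alpha^\vee\rangle\,\alpha .
\end{equation}
For $\lambda=\rho$ the coefficient is positive, so $v^{-1}\alpha\in R^+\cap U_M$. The coefficient is therefore nonnegative for $M$-dominant $\lambda$, and positive for strictly $M$-dominant $\lambda$. Hence $\langle\lambda,\phi_M(x)\rangle$ is convex, respectively strictly convex, across every wall of the normal fan of $P_M$. A continuous piecewise linear function that is convex across every wall is convex, and so it equals the maximum of its linear pieces $\langle v\lambda,x\rangle$. This proves (2) and the first claim of (3). The pieces that occur near $x$ are those with $v\in G$, which gives the last claim.
\end{proof}

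Equation \eqref{eq:edge} has two more consequences. If $\lambda$ is orthogonal to $U_M$, then $P_M(\lambda)$ is a point. Also, for each $j$ the points $v\omega_j$ with $v\in M$ differ by elements of $Q\cap V_M$. So $\beta(M)$ is a mixed volume of translated lattice polytopes, and is a nonnegative integer.

\subsection{The facets that miss a vertex}\label{sec:pull}

Assume $d\ge1$. For a facet $G$ of $M$, let $x_G\in V_M$ be its outer normal, scaled so that $\langle Q\cap V_M,x_G\rangle=\ZZ$. For $1\le i\le d$, set
\[
m_i(G):=\MV\bigl(P_G(\omega_j)\mid j\ne i\bigr)\ \ge 0,
\]
computed with the lattice $Q\cap V_G$. Here the $\omega_j$ are the weights attached to $M$.

The standard recursion expresses a mixed volume as a sum over facet normals of the support function of one polytope times the mixed volume of the corresponding faces of the others \cite[\S5.1]{Sch14}. We apply it to the translate $P_M(\omega_i)-z$, where $z\in V_M$ is arbitrary. By Lemma \ref{lem:fold} it gives, for each $i$,
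\begin{equation}\label{eq:rec}
\beta(M)=\sum_{G\text{ a facet}}\bigl(\langle\omega_i,\phi_M(x_G)\rangle-\langle z,x_G\rangle\bigr)\,m_i(G).
\end{equation}
We first compare $m_i(G)$ with the beta invariant of $G$.

\begin{lemma}\label{lem:compare}
If $\langle\gamma_i,\phi_M(x_G)\rangle\ne0$, then $m_i(G)\ge\beta(G)$.
\end{lemma}

\begin{proof}
Put $p=\phi_M(x_G)$, so that $U_G=U_M\cap p^\perp$. Let $\eta_1,\dots,\eta_{d-1}$ and $\omega'_1,\dots,\omega'_{d-1}$ be the simple roots and fundamental weights attached to $G$. Each $\eta_a$ lies in $R^+\cap U_M$, so the numbers $n_{ja}:=\langle\omega_j,\eta_a^\vee\rangle$ are nonnegative integers. The vector $\omega_j-\sum_an_{ja}\omega'_a$ is orthogonal to $U_G$. By Lemma \ref{lem:fold} applied to $G$, the polytope $P_G(\omega_j)$ is thus a translate of $\sum_an_{ja}P_G(\omega'_a)$.

The square matrix $(n_{ja})_{j\ne i,\,a}$ is invertible. Indeed, if $\sum_ac_a\eta_a^\vee$ is orthogonal to $\omega_j$ for all $j\ne i$, then it is a multiple of $\gamma_i$. It is orthogonal to $p$ while $\gamma_i$ is not, so it is zero. Some term in the expansion of the determinant is therefore nonzero, which gives a bijection $j\mapsto a(j)$ with $n_{j,a(j)}\ge1$ for all $j\neq i$. Now expand $m_i(G)$ by multilinearity. All terms are nonnegative, and one of them is $\beta(G)\prod_{j\ne i}n_{j,a(j)}$.
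\end{proof}

\begin{proposition}\label{prop:pull}
For every $u\in M$, we have
\[
\sum_{\substack{G\textnormal{ a facet of }M\\ u\notin G}}\beta(G)\ \le\ d\,\beta(M).
\]
\end{proposition}

\begin{proof}
For a facet $G$, put $h_i(G):=\langle\omega_i,\phi_M(x_G)-u^{-1}x_G\rangle$. This is nonnegative by Lemma \ref{lem:fold}(2). It is an integer, because it equals $\langle v\omega_i-u\omega_i,x_G\rangle$ for $v\in G$. Taking $z=u\omega_i$ in \eqref{eq:rec} and summing over $i$ gives
\[
d\,\beta(M)=\sum_{G\text{ a facet}}\ \sum_{i=1}^d h_i(G)\,m_i(G),
\]
a sum of nonnegative terms. It suffices to find, for each facet $G$ with $u\notin G$, an index $i$ such that $h_i(G)\ge1$ and $m_i(G)\ge\beta(G)$.

The vectors $p=\phi_M(x_G)$ and $q=u^{-1}x_G$ lie in $U_M$ and have the same length. They are distinct by Lemma \ref{lem:fold}(1), since $x_G\notin\sigma_u$. By definition $p-q=\sum_ih_i(G)\gamma_i^\vee$, and hence
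\[
\sum_{i=1}^d h_i(G)\,\langle\gamma_i^\vee,p\rangle=\langle p-q,p\rangle=\tfrac12|p-q|^2>0 .
\]
So some $i$ has $h_i(G)\ge1$ and $\langle\gamma_i,p\rangle>0$. Lemma \ref{lem:compare} applies to this $i$.
\end{proof}

\subsection{Antipodal vertices and the proof of Theorem \ref{thm:A}}\label{sec:anti}

Waldspurger showed that the images of the open dominant chamber under the maps $1-w$, for $w\in W$, partition the positive root cone \cite{Wal07}. The proof below establishes a similar covering for any $W$-matroid, by a standard argument for nonexpansive maps.

\begin{proposition}\label{prop:antipode}
For every $u\in M$ there is a $v\in M$ such that $uv^{-1}$ fixes no nonzero vector of $V_M$. No facet of $M$ contains both $u$ and $v$.
\end{proposition}

\begin{proof}
Define $F\colon V_M\to V_M$ by $F(x)=u\,\phi_M(x)$. This map is positively homogeneous and $1$-Lipschitz, and it preserves lengths. Its set of fixed points is the pointed cone $\sigma_u\cap V_M$. So the set
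\[
Y:=\{y\in V_M\mid\langle y,z\rangle<0\text{ for every nonzero fixed point }z\text{ of }F\}
\]
is open and nonempty. We claim that $Y$ lies in the image of $1-F$.

Let $y\in Y$. For $0<r<1$, the contraction mapping principle gives a point $x_r$ with $x_r=rF(x_r)+y$. We have
\[
\langle y,x_r\rangle=|x_r|^2-r\langle F(x_r),x_r\rangle\ge0 .
\]
Suppose that $|x_r|\to\infty$ along a sequence $r\to1$. Then a limit point $z$ of $x_r/|x_r|$ is a nonzero fixed point of $F$ with $\langle y,z\rangle\ge0$, contrary to $y\in Y$. So the $x_r$ have a limit point $x$ as $r\to1$, and $y=x-F(x)$. This proves the claim.

The image of $1-F$ lies in the union of the finitely many subspaces $(1-uv^{-1})V_M$ with $v\in M$. It contains an open set, so one of these subspaces is $V_M$. For this $v$, the map $1-uv^{-1}$ is invertible on $V_M$. If a facet $G$ contained $u$ and $v$, we would have $u^{-1}x_G=\phi_M(x_G)=v^{-1}x_G$, and $uv^{-1}$ would fix $x_G$.
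\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have seen that $\beta(M)$ is an integer. If $d\ge1$, every vertex is missed by some facet, so Proposition \ref{prop:pull} and induction on $d$ show that $\beta(M)>0$.

Take $u$ and $v$ as in Proposition \ref{prop:antipode}. Every facet misses at least one of them, so applying Proposition \ref{prop:pull} to both gives
\begin{equation}\label{eq:facets}
\sum_{G\text{ a facet of }M}\beta(G)\le 2d\,\beta(M).
\end{equation}
Now consider the chains of faces $G_j\subset G_{j+1}\subset\dots\subset G_d=M$ with $\dim G_k=k$. Repeated use of \eqref{eq:facets} shows that the sum of $\beta(G_j)$ over these chains is at most $2^{d-j}\frac{d!}{j!}\beta(M)$. In a $d$-polytope, a face of dimension $k$ lies in at least $d-k$ faces of dimension $k+1$. So each face of dimension $j$ begins at least $(d-j)!$ chains, and the theorem follows.
\end{proof}

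\begin{corollary}\label{cor:cube}
If $\beta(M)=1$, then $P_M$ is combinatorially a cube.
\end{corollary}

\begin{proof}
Adjacent vertices of $P_M$ differ by a reflection, so the graph of $P_M$ is bipartite. By \cite{BB90}, a $d$-polytope without triangular $2$-faces has at least $2d$ facets, with equality only for a combinatorial cube. By Theorem \ref{thm:A}, $P_M$ has at most $2d$ facets.
\end{proof}

\section{Subdivisions}

In \S\ref{sec:add} we show that $\beta$ is additive and compute it for the permutohedron. In \S\ref{sec:box} we describe the box subdivisions, and in \S\ref{sec:proofB} we prove Theorem \ref{thm:B}.

\subsection{Additivity}\label{sec:add}

\begin{proposition}\label{prop:add}
If $P_{M_1},\dots,P_{M_k}$ are the cells of a subdivision of $P_M$, then $\beta(M)=\sum_a\beta(M_a)$.
\end{proposition}

\begin{proof}
For a pointed cone $C\subset V_M$ of dimension $d$, let $L_C(\xi)$ be the rational function of degree $-d$ that equals $\int_Ce^{\langle\xi,y\rangle}dy$ where the integral converges. Let $C_v(M)$ be the tangent cone of $P_M$ at $v\rho$. For $\lambda=\sum_jt_j\omega_j$ with all $t_j>0$, this is also the tangent cone of $P_M(\lambda)$ at $v\lambda$, by Lemma \ref{lem:fold}(3). Brion's formula \cite{Bri88} states that
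\[
\int_{P_M(\lambda)}e^{\langle\xi,y\rangle}dy=\sum_{v\in M}e^{\langle\xi,v\lambda\rangle}L_{C_v(M)}(\xi).
\]
Taking the part of degree zero in $\xi$, and then the coefficient of $t_1\cdots t_d$, gives
\begin{equation}\label{eq:local}
\beta(M)=\sum_{v\in M}L_{C_v(M)}(\xi)\prod_{j=1}^d\langle\xi,v\omega_j\rangle .
\end{equation}
The points of $W\rho$ lie on a sphere, so such a point belongs to a base polytope only if it is a vertex of it. Thus $M_a\subseteq M$, and $M_a$ has the same weights $\omega_j$ as $M$. For $v\in M$, the cones $C_v(M_a)$ with $v\in M_a$ subdivide $C_v(M)$. Since $L_C$ is additive in $C$, the claim follows from \eqref{eq:local}.
\end{proof}

\begin{remark}
A linear relation among indicator functions of base polytopes restricts, near $v\rho$, to a relation among tangent cones. By \eqref{eq:local}, the function that equals $\beta$ in dimension $n$ and zero in lower dimensions is therefore a valuative invariant. By \cite[Theorem B]{ESS21}, it is a specialization of the $\mathcal G$-invariant.
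\end{remark}

The next value goes back to Klyachko \cite{Kly85}, and in type $A$ it is one of Postnikov's mixed Eulerian numbers \cite{Pos09}. We include the short proof. Let $W_i$ be the subgroup generated by all simple reflections except the $i$th, and let $\varpi_i^\vee$ be the $i$th fundamental coweight.

\begin{lemma}\label{lem:perm}
We have $\beta(W)=|W|/\kappa$, and $\beta(wW_i)=|W_i|/\kappa_i$ for all $w\in W$.
\end{lemma}

\begin{proof}
We use induction on the rank. The second formula is the first one for the root system of $W_i$. The facets of $W$ are the cosets $wW_j$, with normals $w\varpi_j^\vee$. Apply \eqref{eq:rec} with $z=0$ and any $i$. If $j\ne i$, then $P_{wW_j}(\varpi_j)$ is a point, so $m_i(wW_j)=0$. The weights $\varpi_j$ with $j\ne i$ project to the fundamental weights of $W_i$, so $m_i(wW_i)=\beta(wW_i)$. Finally, $\langle\varpi_i,\varpi_i^\vee\rangle$ is a diagonal entry of the inverse Cartan matrix, and equals $\kappa_i/\kappa$. Hence
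\[
\beta(W)=\frac{|W|}{|W_i|}\cdot\frac{\kappa_i}{\kappa}\cdot\frac{|W_i|}{\kappa_i}=\frac{|W|}\kappa. \qedhere
\]
\end{proof}

\subsection{Box subdivisions}\label{sec:box}

In type $A$ the following construction is from \cite{HHMP19}. The same argument works for signed permutations.

\begin{proposition}\label{prop:box}
Set $e_i=i$ in type $A_n$, and $e_i=2i-1$ in types $B_n$ and $C_n$. There is a collection of $W$-matroids $N$ such that, for every strictly dominant $\lambda$, the polytopes $P_N(\lambda)$ form a polytopal complex with support $P_W(\lambda)$. This complex is isomorphic to the subdivision of the box $\prod_{i=1}^n[0,e_i]$ into unit cubes.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $W$ act by permutations or signed permutations of coordinates, and let $W'$ be the subgroup fixing the first coordinate. The minimal representatives of the cosets $W'u$ form a chain $u_0,\dots,u_{e_n}$ in which each $u_{j-1}^{-1}u_j$ is a simple reflection. The first coordinate is constant on each layer $W'u_j\lambda$ and strictly decreases with $j$. Every edge of $P_W(\lambda)$ lies in one layer or joins consecutive layers. So the hyperplanes through the layers cut $P_W(\lambda)$ into $e_n$ slabs, each the convex hull of two consecutive layers.

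For a $W'$-matroid $N'$, put $N=N'u_{j-1}\cup N'u_j$. The vectors $\lambda_t=(1-t)u_{j-1}\lambda+tu_j\lambda$ for $0\le t\le1$ are strictly dominant for $W'$. By Lemma \ref{lem:fold}, the slices of $P_N(\lambda)$ parallel to the layers are the polytopes $P_{N'}(\lambda_t)$, and they all have the same normal fan. Thus $P_N(\lambda)$ is combinatorially a prism over $P_{N'}$. Its edges between the two layers join $vu_{j-1}\lambda$ to $vu_j\lambda$ for $v\in N'$, and are parallel to roots. So $N$ is a $W$-matroid.

For $N'=W'$ we get the whole slab. As $N'$ runs over the collection for $W'$, the polytopes $P_{N'}(\lambda_t)$ subdivide each slice of that slab. Adjacent slabs induce the same subdivision on their common layer. The resulting complex is the product of the complex for $W'$ with a path of $e_n$ edges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:proofB}

By Proposition \ref{prop:add} and Lemma \ref{lem:perm}, the beta invariants of the cells of $\mathcal S$ sum to $|W|/\kappa$.

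For (1), write $S=\{j_0<j_1<\dots<j_k=n\}$. Weight each chain by the beta invariant of its smallest member, which is at least $1$. Applying Theorem \ref{thm:A} $k$ times gives
\[
f_S(\mathcal S)\le\frac{|W|}\kappa\prod_{a=1}^k2^{j_a-j_{a-1}}\binom{j_a}{j_{a-1}}=\frac{|W|}\kappa\,f_S(\square^n).
\]

For (2), sum \eqref{eq:facets} over the cells. A face of codimension one is counted twice if it is interior, and once otherwise. The faces of the second kind subdivide the facets of $P_W$. By Proposition \ref{prop:add} and Lemma \ref{lem:perm}, their total weight is $\sum_i|W|/\kappa_i$. Therefore
\[
2N_1+\sum_{i=1}^n\frac{|W|}{\kappa_i}\le2n\frac{|W|}\kappa,
\]
which is the first bound. The cells around an interior face of codimension $c$ give a complete fan of pointed cones in $\RR^c$. A maximal cone of this fan has at least $c$ facets, each shared with a different maximal cone. So the face lies in at least $c+1$ cells, and the second bound follows from (1) with $S=\{n-c,n\}$.

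For (3), type $A_n$ has $\kappa=n+1$ and $\kappa_i=i(n+1-i)$, which gives the stated formulas. The subdivision of Proposition \ref{prop:box} consists of $n!$ cubes, so it attains every bound in (1). Its interior faces are counted by
\begin{equation}\label{eq:boxcount}
\sum_cN_ct^c=\prod_{k=1}^n\bigl(k+(k-1)t\bigr),
\end{equation}
so it has $N_1=n!\sum_k(1-1/k)$. In types $B_n$ and $C_n$ we have $|W|/\kappa=2^{n-1}n!$, and Proposition \ref{prop:box} gives $1\cdot3\cdots(2n-1)$ cubes. The ratio is $2^{2n-1}/\binom{2n}{n}$, which is at most $\sqrt n$. \qed

\begin{remark}
By Corollary \ref{cor:cube}, a subdivision with $|W|/\kappa$ cells consists entirely of combinatorial cubes. This explains the observation in \cite{BEW24} that the Bruhat interval subdivisions for $S_4$ with six cells are cubical. Outside type $A$ the number $|W|/\kappa$ need not be attained. In type $B_2$ it is $4$, while diagonals cut an octagon into at most three even polygons.
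\end{remark}

\begin{remark}\label{rem:open}
The exact analogue of Speyer's conjecture in type $A_n$ would say that $N_c$ is always at most the coefficient of $t^c$ on the right side of \eqref{eq:boxcount}. Theorem \ref{thm:B} proves this for $c\le1$. We do not know whether it holds for all $c$.
\end{remark}

\section{Classes in the $K$-theory of the flag variety}

Let $W=S_m$ act on $\RR^m$ by permuting the standard basis. Let $\mathcal E_1\subset\dots\subset\mathcal E_m$ be the tautological bundles on $Fl_m$, and let $z_i\in K(Fl_m)$ be the class of $(\mathcal E_i/\mathcal E_{i-1})^\vee$. For an $S_m$-matroid $M$ and $\pi\in S_m$, let $v_\pi\in M$ be the element whose normal cone contains the chamber $x_{\pi(1)}\ge\dots\ge x_{\pi(m)}$.

The class $y(M)$ of \cite{CDMS22} is defined by localization from the tangent cones of $P_M$. Equivalently, for every Laurent polynomial $\psi$,
\begin{equation}\label{eq:loc}
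\chi\bigl(y(M)\,\psi(z_1,\dots,z_m)\bigr)=\sum_{\pi\in S_m}\frac{\psi(T_{v_\pi(1)},\dots,T_{v_\pi(m)})}{\prod_{k=1}^{m-1}(1-T_{\pi(k+1)}/T_{\pi(k)})}\,\Bigg|_{T_1=\dots=T_m=1},
\end{equation}
where the sum is a Laurent polynomial in the $T_i$. For dominant $\lambda\in\ZZ^m$, Brion's formula shows that $\chi(y(M)z^\lambda)$ is the number of lattice points of $P_M(\lambda)$. These numbers determine $y(M)$.

\subsection{A relation among quadrilaterals}

\begin{example}\label{ex:K}
Let $m=4$. Let $\lambda\in\ZZ^4$ be dominant, with consecutive differences $a,b,c$, and put $s=a+b+c$. Consider the following six polytopes of the form $P_M(\lambda)$.
\begin{itemize}
\item The slice $x_4=\lambda_2$ of the permutohedron is a hexagon. The diagonal $x_3=\lambda_3$ cuts it into trapezoids $A_1$ and $A_2$, of lattice heights $a+b$ and $c$.
\item The slice $x_4=\lambda_3$ is cut by $x_3=\lambda_2$ into trapezoids $A_3$ and $A_4$, of heights $b+c$ and $a$.
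\item The rectangle $B$ has as vertices the points with $\{x_1,x_2\}=\{\lambda_1,\lambda_4\}$ and $\{x_3,x_4\}=\{\lambda_2,\lambda_3\}$. The segment $E$ is one of its sides of lattice length $s$.
\end{itemize}
A trapezoid of height $p$ in this list has $\sum_{k=0}^p(s-k+1)$ lattice points. So $A_1$ and $A_3$ together have $b(s+1)$ more lattice points than $A_2$ and $A_4$. This is also the difference between the counts $(b+1)(s+1)$ for $B$ and $s+1$ for $E$. Hence
\[
y(A_1)+y(A_3)+y(E)=y(A_2)+y(A_4)+y(B).
\]
For $\lambda=\rho$, all six polytopes meet the interior of the permutohedron and have $\beta=1$. No linear function on $K(Fl_4)$ can equal $1$ on the five quadrilaterals and $0$ on the segment. For ordinary matroids, the coefficients of Speyer's invariant count the minimal interior faces in exactly this way.
\end{example}

\subsection{Proof of Theorem \ref{thm:C}}

Let $X^w$ be the opposite Schubert variety of codimension $\ell(w)$. Let $\xi_w$ and $\xi^w$ be the classes of the ideal sheaves of the boundaries of $X_w$ and $X^w$. We use four known results.
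\begin{enumerate}
\item[(i)] \cite[Proposition 8.2]{Li26} The top-dimensional component $[M]$ of the cycle $\operatorname{ch}(y(M))\operatorname{td}(Fl_m)\cap[Fl_m]$ has dimension $\dim M$, and is a nonnegative combination of Schubert classes.
\item[(ii)] \cite{Len99} The Grothendieck polynomial $\mathfrak G_w$, which satisfies $[\OO_{X^w}]=\mathfrak G_w(1-z_1^{-1},\dots,1-z_m^{-1})$, is a nonnegative combination of the signed Schubert polynomials $(-1)^{\ell(w')-\ell(w)}\mathfrak S_{w'}$.
\item[(iii)] \cite{Bri05} We have $\chi([\OO_{X_w}]\,\xi^u)=\chi([\OO_{X^u}]\,\xi_w)=\delta_{uw}$. The product $\xi^u\xi_w$ vanishes unless $u\le w$. In that case it is the class of the dualizing sheaf of the Richardson variety $X^u_w$, which is Cohen--Macaulay of dimension $\ell(w)-\ell(u)$.
\item[(iv)] \cite{KLS14} Under $Fl_m\to\mathbb P^{m-1}$, the derived pushforward of $\OO_{X^u_w}$ is the structure sheaf of its image. That image is a positroid variety of rank one, that is, a coordinate subspace.
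\end{enumerate}
The substitution in the next lemma is the one behind the exceptional isomorphism of Berget, Eur, Spink, and Tseng \cite{BEST23}.

\begin{lemma}\label{lem:exc}
Let $M$ be as in Theorem \ref{thm:C}. Let $g$ be a polynomial in $m$ variables, and let $g_{m-1}$ be its homogeneous part of degree $m-1$. Then
\[
\chi\bigl(y(M)\,z_1^{-1}\,g(1-z_1^{-1},\dots,1-z_m^{-1})\bigr)=\deg\bigl(g_{m-1}(c_1(z_1),\dots,c_1(z_m))\cap[M]\bigr).
\]
\end{lemma}

\begin{proof}
The hypothesis says that $P_M(\varpi_1)$ is the full simplex. So $\dim M=m-1$, and $v_\pi(1)=\pi(1)$ for all $\pi$ by Lemma \ref{lem:fold}. Substitute $T_i^{-1}=1-t_i$ in \eqref{eq:loc}. Since $1-T_b/T_a=(t_a-t_b)/(1-t_b)$, the sum becomes
\[
\prod_{i=1}^m(1-t_i)\cdot\sum_{\pi\in S_m}\frac{g(t_{v_\pi(1)},\dots,t_{v_\pi(m)})}{\prod_{k=1}^{m-1}(t_{\pi(k)}-t_{\pi(k+1)})}.
\]
This is regular at $t=0$, and by homogeneity its value there depends only on $g_{m-1}$. We may thus assume that $g=g_{m-1}$. The claim then follows from the Hirzebruch--Riemann--Roch theorem and the definition of $[M]$.
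\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $b_w:=\chi\bigl(y(M)\,z_1^{-1}[\OO_{X^w}]\bigr)$. Lemma \ref{lem:exc} with $g=\mathfrak G_w$, together with (i) and (ii), gives $(-1)^{m-1-\ell(w)}b_w\ge0$.

By (iii) and Serre duality, the coefficient of $[\OO_{X^w}]$ in $z_1\xi^u$ is
\[
\chi(z_1\xi^u\xi_w)=(-1)^{\ell(w)-\ell(u)}\epsilon_{uw},\qquad\text{where }\ \epsilon_{uw}:=\chi\bigl([\OO_{X^u_w}]\,z_1^{-1}\bigr)
\]
for $u\le w$, and it is zero otherwise. By (iv), $\epsilon_{uw}$ is the Euler characteristic of $\OO(-1)$ on a projective space, so it is $0$ or $1$. Therefore
\[
(-1)^{m-1-\ell(u)}c_u=(-1)^{m-1-\ell(u)}\chi\bigl(y(M)\,\xi^u\bigr)=\sum_{w\ge u}\epsilon_{uw}\,(-1)^{m-1-\ell(w)}b_w\ \ge 0. \qedhere
\]
\end{proof}

\end{document}
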